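\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,hmarginratio=1:1]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}{Problem}[section]
\theoremstyle{remark}
\newtheorem{step}{Step}
\DeclareMathOperator{\var}{\mathsf{var}}

\begin{document}
\title{Laws for triangular matrices by counting words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short, elementary proof of the theorems of Hu, Luo, and Volkov on the absence of finite identity bases for monoids of triangular matrices with diagonal entries $0$ and $\pm1$. We also shorten the proofs of their theorems on matrices over semirings and settle some cases that they left open.
\end{abstract}

\maketitle
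\tableofcontents

\section*{Introduction}

The Finite Basis Problem for a semigroup asks whether finitely many of its identities imply all the others. For monoids of upper triangular matrices, the answer depends delicately on the entries permitted on the diagonal. Xun Hu, Yanfeng Luo, and Mikhail Volkov~\cite{HLV26} recently studied this dependence. Their central result concerns $n\times n$ matrices over a field with diagonal entries $0$ and $\pm1$. This monoid is nonfinitely based in characteristic $0$ for all $n\ge2$, and inherently nonfinitely based in odd characteristic for all $n\ge4$.

In~\cite{HLV26} the result is spread over three theorems, whose proofs rest on three different criteria for nonfinite basedness and on the structure theory of matrix semigroups. Here we obtain all cases at once, using none of these tools. Call a word \emph{doubled} if each of its variables occurs in it at least twice. We show that both sides of every nontrivial identity of the monoid have a doubled factor. Exponentially many words avoid any given finite set of doubled words, so finitely many identities leave exponentially many words inequivalent. However, the monoid distinguishes only polynomially many words of each length, and only finitely many words altogether in odd characteristic.

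Section~\ref{sec:prelim} fixes the notation. Section~\ref{subsec:summary} compares our arguments with earlier ones, and Subsection~\ref{subsubsec:fields} contains the whole proof of the main theorem. The next two subsections, which that proof does not use, treat the other three theorems of~\cite{HLV26}. The reader needs only the rudiments of equational logic \cite[Chapter~II]{BuSa81}.

\section{Preliminaries}\label{sec:prelim}

\subsection{The matrix monoids}
Semirings have commutative addition, an absorbing zero $0$, and an identity element $1\ne0$; their multiplication need not be commutative. The Boolean semiring is denoted by $\mathbb B$. We assume $n\ge2$ and put $[n]:=\{1,\dots,n\}$. We write $E$, $O$, and $E_{ij}$ for the identity matrix, the zero matrix, and the matrix units, and $\oplus$ for the block diagonal sum.

As in~\cite{HLV26}, $T_n(\mathbb S)$ is the monoid of upper triangular $n\times n$ matrices over a semiring $\mathbb S$. The following submonoids are defined by restricting the diagonal ($F$ is a field):
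\begin{itemize}
\item $U^0T_n(\mathbb S)$: all diagonal entries lie in $\{0,1\}$;
\item $U^{\pm}T_n(F)$: all diagonal entries lie in $\{0,\pm1\}$;
\item $U^{\pm}_{11}T_n(F)$: the first diagonal entry is $\pm1$ and the others lie in $\{0,1\}$;
\item $G^{\pm}_n(F)$: all diagonal entries are $\pm1$.
\end{itemize}
The \emph{Brandt monoid} $B_2^1$ consists of the $2\times2$ matrices $E,E_{11},E_{12},E_{21},E_{22},O$.

\subsection{Words, identities, and walks}
Let $\mathcal X$ be a countably infinite set of variables and $\mathcal X^+$ the set of nonempty words over it. The \emph{content} of a word is the set of its variables. A variable is \emph{linear} in a word if it occurs exactly once; thus a nonempty word is doubled if it has no linear variable. A word \emph{avoids} a set $\mathcal D\subseteq\mathcal X^+$ if it has no factor $\theta(\mathbf u)$ with $\mathbf u\in\mathcal D$ and $\theta\colon\mathcal X\to\mathcal X^+$. Under a substitution of matrices, the empty word and all unmentioned variables take the value $E$.

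Identities are semigroup identities. By Birkhoff's completeness theorem, $\mathbf w\approx\mathbf w'$ follows from a set $\Sigma$ exactly when $\mathbf w$ can be turned into $\mathbf w'$ by finitely many \emph{applications} of $\Sigma$. An application replaces a factor $\theta(\mathbf u)$ with $\theta(\mathbf v)$, where $\theta\colon\mathcal X\to\mathcal X^+$ and $\mathbf u\approx\mathbf v$ or $\mathbf v\approx\mathbf u$ belongs to $\Sigma$. A word $\mathbf u$ is an \emph{isoterm} for a semigroup $S$ if $\mathbf u\approx\mathbf v$ holds in $S$ only for $\mathbf v=\mathbf u$.

We write $\var S$ for the variety generated by $S$ and $\var\Sigma$ for the variety defined by $\Sigma$. Semigroups generating the same variety are \emph{equationally equivalent}. A semigroup $S$ is \emph{nonfinitely based} if no finite set of identities defines $\var S$. It is \emph{inherently nonfinitely based} if $\var S$ is locally finite but lies in no finitely based locally finite variety. A finite semigroup is \emph{strongly nonfinitely based} if it lies in no variety generated by a finitely based finite semigroup.

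A \emph{walk from $i$ to $j$ labeled} $\mathbf w=w_1\cdots w_L$ is a sequence $i=i_0\le i_1\le\dots\le i_L=j$ in $[n]$. Its \emph{steps} are the triples $(i_{k-1},w_k,i_k)$. A step is a \emph{loop} if $i_{k-1}=i_k$ and an \emph{ascent} otherwise. For $\varphi\colon\mathcal X\to T_n(\mathbb S)$, the \emph{weight} of the walk is $\varphi(w_1)_{i_0i_1}\cdots\varphi(w_L)_{i_{L-1}i_L}$. By the definition of matrix multiplication, $\varphi(\mathbf w)_{ij}$ is the sum of the weights of all such walks.

\section{Laws and their bases}

\subsection{Earlier proofs and what is new}\label{subsec:summary}
Table~\ref{tab:summary} lists the six theorems of~\cite{HLV26} and the tools used there. We are not aware of other proofs of these theorems.

\begin{table}[ht]
\caption{The theorems of~\cite{HLV26}. NFB, INFB, and SNFB stand for nonfinitely, inherently nonfinitely, and strongly nonfinitely based.}\label{tab:summary}
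\small\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|p{1.5cm}|p{4.2cm}|p{6.3cm}|p{2.1cm}|}
\hline
Theorem & Statement & Tools used in~\cite{HLV26} & Here\\
\hline
2.10 & $U^\pm T_n(F)$ is NFB in characteristic $0$ & The criterion of~\cite{ACHLV15} for $n=2$; for $n\ge3$, the criterion of~\cite{Vol89}, Okni\'nski's bound on chains of ideals, Mal'cev's identities, and automorphisms of free groups & Theorem~\ref{thm:main}\\
\hline
2.6 & $U^\pm_{11}T_n(F)$ is INFB for $n\ge4$ and finite $F$ of odd characteristic & The equational description of finite INFB monoids~\cite{Vol00} & Theorem~\ref{thm:main}\\
\hline
2.19 & $U^\pm T_n(F)$ is INFB for $n\ge4$ and infinite $F$ of odd characteristic & The preceding row, the identity built for the first row, epigroups, and the local finiteness theorems of Brown and Sapir & Theorem~\ref{thm:main}\\
\hline
2.22, 2.29 & Equational equivalence with $T_n(\mathbb B)$ & The description of the identities of $T_n(\mathbb B)$ in~\cite{Vol25} and expansions modeled on~\cite{JF19} & Theorem~\ref{thm:ai}\\
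\hline
2.1 & $U^0T_n(\mathbb S)$ is SNFB for $n\ge4$ and finite $\mathbb S$ & A six-step analysis of a 10-element monoid and the criterion of~\cite{GSV25}, which relies on~\cite{Sap87} & Theorem~\ref{thm:finite}\\
\hline
\end{tabular}
\end{table}

The use of avoidable words in the Finite Basis Problem goes back to Mark Sapir~\cite{Sap87}, and the relation between identities and polynomial growth was studied in depth by Lev Shneerson~\cite{Shn08}. Jason Bell and Teow Lim Goh~\cite{BG07} gave exponential lower bounds for the number of words avoiding a doubled word. Lemma~\ref{lem:many} is a crude variant of their result, proved by the counting method of Matthieu Rosenfeld~\cite{Ros20}. The new ingredient is Lemma~\ref{lem:isoterm}, which shows that doubled words are the only ones that have to be avoided.

The Boolean substitution in the proof of Theorem~\ref{thm:ai} is essentially that of \cite[Lemma~2.2]{Vol25}, where it is traced to Pin and Straubing. We observe that it gives the theorem directly. For Theorem~\ref{thm:finite} we claim only a streamlining: the plan is that of Sergey Gusev, Olga Sapir, and Volkov~\cite{GSV25}, and Lemma~\ref{lem:brandt} adapts a construction from~\cite{Sap87}.

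\subsection{Proofs}
\subsubsection{Matrices over fields}\label{subsubsec:fields}
The following statement contains Theorems~2.6, 2.10, and 2.19 of~\cite{HLV26}.

\begin{thm}[Main theorem]\label{thm:main}
Let $F$ be a field and $M$ a semigroup with $U^\pm_{11}T_n(F)\subseteq M\subseteq U^\pm T_n(F)$.
\begin{itemize}
\item[(a)] If $F$ has characteristic $0$, then $M$ is nonfinitely based.
\item[(b)] If $F$ has odd characteristic and $n\ge4$, then $M$ is inherently nonfinitely based.
\end{itemize}
\end{thm}

Put $m:=2$ in case (a) and $m:=4$ in case (b). Let $H$ be the monoid of all matrices in $U^\pm_{11}T_m(F)$ whose $(m,m)$ entry is $1$. Adding an identity block of size $n-m$ embeds $H$ into $M$. We need three lemmas.

\begin{lem}\label{lem:isoterm}
Every word without doubled factors is an isoterm for $H$.
\end{lem}

\begin{proof}
For possibly empty words, write $\mathbf u\sim\mathbf v$ if $\varphi(\mathbf u)_{1m}=\varphi(\mathbf v)_{1m}$ for all $\varphi\colon\mathcal X\to H$. According to the value of $m$, let
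\[
A:=\begin{pmatrix}1&1\\0&1\end{pmatrix}\qquad\text{or}\qquad
A:=\begin{pmatrix}1&1&0&1\\0&0&1&0\\0&0&0&-1\\0&0&0&1\end{pmatrix}.
\]
In the first case $(A^k)_{12}=k$. In the second, the first row of $A^k$ is $(1,1,1,2)$ for all $k\ge2$, so $(A^k)_{14}=\min\{k,2\}$. Either way, the corner entry tells whether $k=0$, $k=1$, or $k\ge2$. Substituting $A$ for one variable at a time, we see that $\sim$-related words have the same content and the same linear variables.

Suppose that $\mathbf u\sim\mathbf v$ and $\mathbf u$ has no doubled factor. We prove $\mathbf u=\mathbf v$ by induction on the length of $\mathbf u$. If $\mathbf u$ is empty, so is $\mathbf v$. Otherwise $\mathbf u$ has a linear variable $t$, and hence
\[
\mathbf u=\mathbf p\,t\,\mathbf q,\qquad \mathbf v=\mathbf p'\,t\,\mathbf q',
\]
where $t$ occurs in none of $\mathbf p,\mathbf q,\mathbf p',\mathbf q'$. Let $P,Q,P',Q'$ be the values of these four words under any substitution into $H$. As the value of $t$ may be chosen freely,
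\begin{equation}\label{eq:linear}
(PCQ)_{1m}=(P'CQ')_{1m}
\end{equation}
for all $C\in H$. This equality is linear in $C$, the matrices $E_{mm}\pm E_{11}$ lie in $H$, and $2\ne0$ in $F$. Therefore \eqref{eq:linear} also holds for $C=E_{mm}$ and for $C=E_{11}$. Since $Q_{mm}=Q'_{mm}=1$, these two choices give
\[
P_{1m}=P'_{1m}\qquad\text{and}\qquad P_{11}Q_{1m}=P'_{11}Q'_{1m}.
\]
The first equality says that $\mathbf p\sim\mathbf p'$, so $\mathbf p=\mathbf p'$ by induction. Then $P_{11}=P'_{11}=\pm1$, and the second says that $\mathbf q\sim\mathbf q'$, so $\mathbf q=\mathbf q'$.
\end{proof}

\begin{lem}\label{lem:few}
Let $F$ be any field and $N\ge1$. Modulo the identities of $U^\pm T_n(F)$, the number of words of length at most $L$ in $x_1,\dots,x_N$ is bounded by a polynomial in $L$. If $F$ has characteristic $p>0$, it is bounded by a constant.
\end{lem}

\begin{proof}
Substitute for $x_1,\dots,x_N$ triangular matrices with distinct commuting indeterminates above the diagonal and with entries from $\{0,\pm1\}$ on it. There are $3^{nN}$ choices of the diagonals. For each choice, every entry of the value of a word $\mathbf w$ is an integer polynomial of degree less than $n$, since a walk has fewer than $n$ ascents.

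List the coefficients of all monomials of degree less than $n$, over all entries and all choices. The length $c$ of the list depends only on $n$ and $N$. The list, read in $F$, determines the value of $\mathbf w$ under every substitution into $U^\pm T_n(F)$. In characteristic $p$ this gives the bound $p^c$. In general, a walk is determined by the number of its visits to each vertex, so at most $(L+2)^n$ walks are labeled $\mathbf w$. Each contributes $0$ or $\pm1$ to a coefficient. Hence there are at most $\bigl(2(L+2)^n+1\bigr)^c$ lists.
\end{proof}

\begin{lem}\label{lem:many}
Let $\mathcal D$ be a set of $d\ge1$ doubled words and let $N:=4d+4$. For every $L$, at least $2^L$ words of length $L$ in $x_1,\dots,x_N$ avoid $\mathcal D$.
\end{lem}

\begin{proof}
Let $c_L$ be the number of these words, so that $c_0=1$, and put $\beta:=N/2\ge2$. We prove $c_{L+1}\ge\beta c_L$ by induction on $L$. The induction hypothesis gives $c_{L-j}\le\beta^{-j}c_L$ for $0\le j\le L$.

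Append a variable to a word of length $L$ avoiding $\mathcal D$; there are $Nc_L$ ways to do so. Call the result \emph{bad} if it does not avoid $\mathcal D$. A bad word has the form $\mathbf w\,\theta(\mathbf u)$, where $\mathbf u\in\mathcal D$ and the possibly empty word $\mathbf w$ avoids $\mathcal D$.

Fix $\mathbf u$ and the lengths $\ell_1,\dots,\ell_r\ge1$ of the images of its $r$ variables, and put $\ell:=\ell_1+\dots+\ell_r$. There are $N^\ell$ choices for these images. As $\mathbf u$ is doubled, $\theta(\mathbf u)$ has length at least $2\ell$, which leaves at most $\beta^{1-2\ell}c_L$ choices for $\mathbf w$. Summing over $\ell_1,\dots,\ell_r$ and using $N/\beta^2=1/(d+1)$, we find that $\mathbf u$ accounts for at most
\[
\beta c_L\Bigl(\sum_{j\ge1}(d+1)^{-j}\Bigr)^r=\frac{\beta c_L}{d^r}\le\frac{\beta c_L}{d}
\]
bad words. Thus $c_{L+1}\ge Nc_L-\beta c_L=\beta c_L$.
\end{proof}

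\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Sigma$ be any finite set of nontrivial identities of $M$. They hold in $H$, so by Lemma~\ref{lem:isoterm} there is a nonempty finite set $\mathcal D$ of doubled words that contains a factor of each side of each of them. No application of $\Sigma$ to a word avoiding $\mathcal D$ is possible. By Lemma~\ref{lem:many}, there is an $N$ such that, for every $L$, at least $2^L$ words of length $L$ in $N$ variables are pairwise inequivalent modulo $\Sigma$.

By Lemma~\ref{lem:few}, $\Sigma$ is therefore not an identity basis for $M$, which proves (a). In case (b), Lemma~\ref{lem:few} shows that $\var M$ is locally finite, whereas the $N$-generated free semigroup of $\var\Sigma$ is infinite. Thus no finitely based locally finite variety contains $M$.
\end{proof}

All we used about $M$ is that it lies in $U^\pm T_n(F)$ and contains a copy of $H$. In characteristic $0$ this is also true of $G_n^\pm(F)$, which answers \cite[Problem~2.5]{HLV26}.

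\begin{cor}\label{cor:group}
If $F$ has characteristic $0$, the semigroup identities of the group $G_n^\pm(F)$ have no finite basis for any $n\ge2$.
\end{cor}

The cases $n=2$ and $n=3$ were known; see \cite[Proposition~6]{Sap87} and \cite[Proposition~2.18]{HLV26}.

\subsubsection{Matrices over semirings with idempotent addition}
Let $\mathbb S$ satisfy $a+a=a$. The rule $a\le b\iff a+b=b$ defines a partial order that is compatible with multiplication and in which sums are least upper bounds.

\begin{thm}\label{thm:ai}
Let $\Delta\supseteq\{0,1\}$ be a multiplicatively closed set of pairwise commuting idempotents of $\mathbb S$ such that $e\le1$ for all $e\in\Delta$. The monoid $M$ of all matrices in $T_n(\mathbb S)$ with diagonal entries in $\Delta$ is equationally equivalent to $T_n(\mathbb B)$.
\end{thm}

For $\Delta=\{0,1\}$ this is \cite[Theorem~2.22]{HLV26}. When $\Delta$ consists of all multiplicative idempotents, it is \cite[Theorem~2.29]{HLV26}.

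\begin{proof}
The monoid $M$ contains $T_n(\mathbb B)$. Conversely, let $\mathbf u\approx\mathbf v$ hold in $T_n(\mathbb B)$ and let $\varphi\colon\mathcal X\to M$. Take any walk $\pi$ from $i$ to $j$ labeled $\mathbf u$. Define $\psi\colon\mathcal X\to T_n(\mathbb B)$ by letting $\psi(x)_{k\ell}=1$ exactly when $(k,x,\ell)$ is a step of $\pi$. Then $\psi(\mathbf v)_{ij}=\psi(\mathbf u)_{ij}=1$, so some walk $\pi'$ from $i$ to $j$ labeled $\mathbf v$ uses only steps of $\pi$.

The ascents of $\pi$ form a single chain from $i$ to $j$, so $\pi'$ has the same ascents in the same order. At a vertex of this chain, let $e$ and $e'$ be the products of the weights of the loops of $\pi$ and of $\pi'$, respectively. Each factor of $e'$ is a factor of $e$, and these factors are commuting idempotents, whence $e=ee'\le e'$. Thus the weight of $\pi$ is at most that of $\pi'$, which is at most $\varphi(\mathbf v)_{ij}$. Summing over $\pi$ gives $\varphi(\mathbf u)_{ij}\le\varphi(\mathbf v)_{ij}$, and equality follows by symmetry.
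\end{proof}

\subsubsection{Matrices over finite semirings}
The remaining theorem is \cite[Theorem~2.1]{HLV26}.

\begin{thm}\label{thm:finite}
If $\mathbb S$ is a finite semiring and $n\ge4$, then $U^0T_n(\mathbb S)$ is strongly nonfinitely based.
\end{thm}

A word is \emph{sparse} if one of its linear variables occurs between any two occurrences of the same variable. The next fact is known (\cite[Lemma~3.4]{SV23}, \cite[Proposition~2.2]{HLV26}); we give a shorter argument.

\begin{lem}\label{lem:sparse}
Every sparse word is an isoterm for $U^0T_4(\mathbb S)$.
\end{lem}

\begin{proof}
The monoid $K:=\{E,E_{11},E_{12},E_{22},O\}$ of $2\times2$ matrices embeds into $U^0T_4(\mathbb S)$. Two possibly empty words that always take equal values in $K$ have the same content (take $x\mapsto O$) and the same linear variables (take $x\mapsto E_{12}$), in the same order (take $x\mapsto E_{11}$, $y\mapsto E_{12}$).

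Let $\mathbf u\approx\mathbf v$ hold in $U^0T_4(\mathbb S)$, with $\mathbf u$ sparse. Attach a new variable at each end of both words. It then suffices to compare the factors $\mathbf a$ of $\mathbf u$ and $\mathbf b$ of $\mathbf v$ lying between two consecutive linear variables $s$ and $t$. Given $\psi\colon\mathcal X\to K$ and $i,j\in[2]$, substitute
\[
s\mapsto E_{1,i+1},\qquad t\mapsto E_{j+1,4},\qquad x\mapsto 1\oplus\psi(x)\oplus1\quad(x\ne s,t).
\]
The two words take the values $\psi(\mathbf a)_{ij}E_{14}$ and $\psi(\mathbf b)_{ij}E_{14}$. Hence $\mathbf a$ and $\mathbf b$ always take equal values in $K$. As $\mathbf u$ is sparse, no variable occurs twice in $\mathbf a$, so $\mathbf a=\mathbf b$ by the first paragraph.
\end{proof}

The next lemma is a quantitative form of Sapir's theorem that $B_2^1$ is inherently nonfinitely based \cite[Corollary~6.1]{Sap87}. We use his morphism but let the alphabets grow.

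\begin{lem}\label{lem:brandt}
For every finite set $\Sigma$ of identities of $B_2^1$, there are an integer $r$ and a finite alphabet over which, for each $h\ge1$, at least $2^{2^h}$ words of length $r^h$ are pairwise inequivalent modulo $\Sigma$.
\end{lem}

\begin{proof}
Choose $k$ so that each identity in $\Sigma$ has at most $k-2$ variables, and put $r:=k+2$. Call $\mathbf w$ \emph{rigid} if $\theta(\mathbf u)=\mathbf w$ implies $\theta(\mathbf v)=\mathbf w$ whenever $\mathbf u\approx\mathbf v$ is an identity of $B_2^1$ in at most $k$ variables and $\theta$ substitutes possibly empty words. No application of $\Sigma$ changes a rigid word, since two extra variables can stand for the prefix and the suffix around the replaced factor. One-letter words are rigid because $x$ is an isoterm for $B_2^1$.

Regard the elements of $[q]^2$ and $[q]\times[r]$ as letters, and say that $(i,c)\in[q]\times[r]$ lies in \emph{column} $c$. Let $\gamma$ be the injective morphism sending each $(i,j)\in[q]^2$ to the \emph{block}
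\[
(i,1)(j,2)(i,3)(j,4)\cdots
\]
of length $r$. We claim that if $\mathbf w$ is rigid, so is $\gamma(\mathbf w)$. Suppose that $\theta(\mathbf u)=\gamma(\mathbf w)$, with $\mathbf u\approx\mathbf v$ and $\theta$ as above.

\begin{step}
The word $\theta(\mathbf v)$ equals $\gamma(\mathbf w')$ for some $\mathbf w'$.
\end{step}

For disjoint sets $Y,Z$ of letters, say that a word \emph{alternates in} $(Y,Z)$ if deleting all other letters leaves a word in $(YZ)^*$. Equivalently, its value under $Y\to\{E_{12}\}$, $Z\to\{E_{21}\}$ has $(1,1)$ entry $1$. So identities of $B_2^1$ preserve alternation, as well as content.

A word over $[q]\times[r]$ alternates in (column $c$, column $c'$) for all $c<c'$ exactly when its sequence of columns is a power of $12\cdots r$. Such a word is a product of blocks exactly when it also alternates in $(\{(i,c)\},\{(i,c+2)\})$ for all $i$ and all $c\le r-2$. Since $B_2^1$ satisfies $\theta(\mathbf u)\approx\theta(\mathbf v)$, Step~1 follows.

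\begin{step}
The words $\mathbf w'$ and $\mathbf w$ coincide.
\end{step}

As $r-1>k$, there is a $c<r$ such that $\theta(x)$ ends in column $c$ for no variable $x$ of the identity. Each two-letter word with columns $c,c+1$ occurs in the block of exactly one letter of $[q]^2$. For any word $\mathbf z$, list its two-letter factors with these columns from left to right, and let $\delta(\mathbf z)$ be the word formed by the corresponding letters of $[q]^2$. Then $\delta\gamma$ is the identity map.

By the choice of $c$, none of these factors of $\theta(\mathbf u)$ or $\theta(\mathbf v)$ crosses a boundary between images of variables. Hence the substitution $x\mapsto\delta(\theta(x))$ sends $\mathbf u$ to $\mathbf w$ and $\mathbf v$ to $\mathbf w'$. Since $\mathbf w$ is rigid, $\mathbf w'=\mathbf w$. This proves the claim.

\smallskip
Finally, put $q_h:=r2^{2^h}$ and $\mathcal A_h:=[q_h]\times[r]$ for $h\ge0$. As $|\mathcal A_{h+1}|=q_h^2$, we may identify $\mathcal A_{h+1}$ with $[q_h]^2$, so that $\gamma$ takes words over $\mathcal A_{h+1}$ to words over $\mathcal A_h$. Applying $h$ such morphisms to the letters of $\mathcal A_h$ gives more than $2^{2^h}$ distinct rigid words of length $r^h$ over $\mathcal A_0$.
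\end{proof}

We quote one standard fact on finite semigroups. It goes back to \cite[Section~8.1]{Alm95}, and the form below combines Lemma~3 and Corollary~5 of~\cite{GSV25}.

\begin{prop}\label{prop:ds}
Let $T$ be a finite semigroup with $B_2^1\notin\var T$, and put $\omega:=|T|!$. If $\mathbf w$ is a product of $|T|+2$ words with the same content, then $eTe$ satisfies $\mathbf w\approx\mathbf w^{\omega+1}$ for every idempotent $e\in T$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $U^0T_n(\mathbb S)$, and hence $U^0T_4(\mathbb S)$, lies in $\var T=\var\Sigma$, where $T$ and $\Sigma$ are finite. This variety is locally finite, so $B_2^1\notin\var T$ by Lemma~\ref{lem:brandt}. Let $\ell$ bound the lengths of the words in $\Sigma$, put $s:=|T|+2$, and choose a prime $N>s\ell$. With subscripts taken modulo $N$, let
\[
\mathbf w:=\mathbf w_1\cdots\mathbf w_s,\qquad \mathbf w_j:=x_jx_{2j}\cdots x_{Nj}.
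\]
Each $\mathbf w_j$ contains each of the $N$ variables once. Throughout $\mathbf w$, the subscript of a letter of $\mathbf w_j$ exceeds that of the preceding letter by $j$. Therefore no two-letter factor occurs twice in $\mathbf w$, and no factor of length at most $\ell$ repeats a letter.

Let $Q$ be the monoid formed by $0$ and the factors of $\mathbf w$, including the empty one, in which a product is the concatenation if that is a factor of $\mathbf w$, and $0$ otherwise. We check that $Q$ satisfies each $\mathbf u\approx\mathbf v$ in $\Sigma$. Let $\theta\colon\mathcal X\to Q$ with, say, $\theta(\mathbf u)\ne0$. Deleting the variables with empty image leaves words $\mathbf u',\mathbf v'$ that always take equal values in $U^0T_4(\mathbb S)$. By the first property of $\mathbf w$, each repeated variable of $\mathbf u'$ is sent to a single letter. By the second, $\mathbf u'$ is then sparse. Hence $\mathbf u'=\mathbf v'$ by Lemma~\ref{lem:sparse}, and $\theta(\mathbf u)=\theta(\mathbf v)$. Thus $Q\in\var T$.

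By Proposition~\ref{prop:ds}, $T$ satisfies the identity obtained from $\mathbf w\approx\mathbf w^{\omega+1}$ by replacing each $x_i$ with $z^\omega x_iz^\omega$. Evaluating it in $Q$ with $z$ empty gives $\mathbf w=0$, a contradiction.
\end{proof}

The same lemmas settle \cite[Problem~2.4]{HLV26} for all $n\ge4$.

\begin{cor}\label{cor:U0}
For every field $F$ and every $n\ge4$, the monoid $U^0T_n(F)$ is nonfinitely based.
\end{cor}

\begin{proof}
Suppose that $F$ has characteristic $p>0$. A walk never repeats an ascent, so the polynomials in the proof of Lemma~\ref{lem:few} have degree at most $1$ in each indeterminate. Two such polynomials that agree at all points over $\mathbb F_p$ are equal modulo $p$. Hence $U^0T_n(F)$ is equationally equivalent to $U^0T_n(\mathbb F_p)$, and Theorem~\ref{thm:finite} applies.

In characteristic $0$, take the $3\times3$ matrices $a:=E_{11}+E_{33}$ and $b:=a+E_{12}+E_{23}$, as in the proof of \cite[Theorem~2.10]{HLV26}. Then $aba=a$, $bab=b$, and $(b^2)_{13}=1$. In the monoid generated by the pairs $(a,b)$ and $(b,a)$, the pairs with a positive $(1,3)$ entry in some component form an ideal. Its complement consists of $(E,E)$, $(a,b)$, $(b,a)$, $(ab,ba)$, and $(ba,ab)$, and the Rees quotient is $B_2^1$. Thus $B_2^1\in\var U^0T_n(F)$. If this variety had a finite basis, Lemma~\ref{lem:brandt} would give $2^{2^h}$ inequivalent words of length $r^h$, whereas Lemma~\ref{lem:few} allows only $2^{O(h)}$.
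\end{proof}

\subsection{Open problems}
The first paragraph of the last proof applies to $U^0T_n(F)$ and $U^\pm T_n(F)$ for every $n$. It reduces Problems~2.3 and~2.6 of~\cite{HLV26}, and what remains of Problem~2.4, to the following questions about prime fields, which our arguments do not decide.

\begin{problem}
For which primes $p$, if any, is $U^0T_3(\mathbb F_p)$ finitely based?
\end{problem}

\begin{problem}
For which odd primes $p$, if any, are $U^\pm T_2(\mathbb F_p)$ and $U^\pm T_3(\mathbb F_p)$ finitely based?
\end{problem}

\section*{Conclusion}
Each hypothesis of the main theorem has one role in the proof. Characteristic $0$, or size at least $4$, lets a matrix entry recognize linear variables. The sign in the first diagonal position lets an identity be cut at a linear variable. The restriction of the diagonal to $0$ and $\pm1$ keeps the number of inequivalent words small. The second point explains the observation in~\cite{HLV26} that changing the values allowed in a single entry can change the answer to the Finite Basis Problem.

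\end{document}
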